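\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,amsmath}
\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{conethm}{Theorem~\ref{cone}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\La}{\Lambda}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Rings of Hilbert modular forms modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
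For a totally real field $F\neq\Q$, we show that the ring of mod~$p$ Hilbert modular forms of all weights is finitely generated exactly when $F$ has a single prime above $p$. We also determine, for every $p$, which automorphic line bundles are semiample.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modular forms of all weights}

Let $F$ be a totally real field of degree $d\geq 2$, let $p$ be a prime and let $k=\overline{\mathbb{F}}_p$. Let $X$ be a Hilbert modular variety for $F$ over $k$, of level prime to $p$; when $p$ ramifies we use the smooth model of Pappas and Rapoport. The definition is recalled in \S\ref{chains}. The Hodge bundle of $X$ is built from $d$ line bundles $\omega_\theta$, indexed by a set $\Sigma$. The \defi{ring of Hilbert modular forms of all weights} is
\[
R(X):=\bigoplus_{\kappa\in\Z^{\Sigma}}\HH^0\Big(X,\bigotimes_{\theta\in\Sigma}\omega_\theta^{\kappa_\theta}\Big).
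\]

The forms of parallel weight make up a finitely generated subring, because the determinant of the Hodge bundle is ample on the minimal compactification $X^*$. In characteristic $p$ the other weights are hard to avoid, since the partial Hasse invariants and the partial theta operators do not respect parallel weights.

Koskivirta asked whether the ring of all mod~$p$ automorphic forms on a Shimura variety of Hodge type is finitely generated over the subring of forms coming from the stack of $G$-zips \cite[Introduction]{Ko1}. For Hilbert modular varieties all automorphic bundles are line bundles, so this subring is finitely generated \cite{Ko2}, and the question is whether $R(X)$ is a finitely generated $k$-algebra. We answer it for all $F$ and all $p$.

\begin{mainthm}
The ring $R(X)$ is finitely generated if and only if there is exactly one prime of $F$ above $p$.
\end{mainthm}

The main step is to decide which weights are semiample. The set $\Sigma$ is a disjoint union of cyclically ordered sets $\Sigma_\fp$, one for each prime $\fp\mid p$. The partial Hasse invariant $h_\theta$ is a section of $\omega_{\theta-1}^{\nu_\theta}\otimes\omega_\theta^{-1}$, where $\nu_\theta\in\{1,p\}$, and $\nu_\theta=p$ for all $\theta$ if $p$ is unramified. Following Diamond and Kassaei, we call $\kappa\in\Q^\Sigma$ \defi{minimal} if $\nu_\theta\kappa_\theta\geq\kappa_{\theta-1}$ for all $\theta$. We write $\kappa_\fp$ for the part of $\kappa$ indexed by $\Sigma_\fp$.

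\begin{conethm}
A non-zero weight $\kappa$ is semiample on $X^*$ if and only if it is minimal and $\kappa_\fp\neq0$ for every $\fp\mid p$.
\end{conethm}

When $d\geq3$ the bundles $\omega_\theta$ span the rational class group of $X^*$. In this case Theorem~\ref{main} says exactly when $X^*$ is a Mori dream space (Corollary~\ref{mds}).

\begin{example}\label{examples}
Theorem~\ref{main} gives the following answers (see Remark~\ref{explained}).
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item For $F=\Q(\sqrt5)$, the ring $R(X)$ is finitely generated if and only if $p\not\equiv\pm1\pmod 5$.\label{ex5}
\item For $F=\Q(\cos\frac{2\pi}{7})$, the threefold $X^*$ is a Mori dream space if and only if $p\not\equiv\pm1\pmod 7$.\label{ex7}
\item For $F=\Q(\sqrt2,\sqrt3)$, the ring $R(X)$ is finitely generated if and only if $p\leq3$.\label{ex23}
\item For $F=\Q(\sqrt{13},\sqrt{17})$, the ring $R(X)$ is not finitely generated for any $p$.\label{ex1317}
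\end{enumerate}
\end{example}

\subsection{Previous work}

The partial Hasse invariants and their zero loci are studied in \cite{GO} for unramified $p$ and in \cite{RX} in general. The ring of forms of all weights is studied in \cite{AG1} and \cite{Di}. Diamond and Kassaei proved that every form is a product of partial Hasse invariants and a form of minimal weight \cite{DK1,DK2}. It follows that the weights of non-zero forms span a polyhedral cone, which was also shown by Goldring and Koskivirta for unramified $p$ \cite{GK}.

For unramified $p$, the ample weights were determined by Andreatta and Goren when $d=2$ \cite{AG2}. In higher dimension, Tian and Xiao found necessary conditions for ampleness \cite{TX} and Yang proved that they are sufficient \cite{Ya}. Finite generation depends on the boundary of the ample cone, and our contribution is to show that the weights of Theorem~\ref{cone} on this boundary are semiample. For $d=2$ one could quote Artin's theorem that a nef and big divisor on a surface over $k$ is semiample \cite{Ar}, but that theorem does not extend to higher dimension. We use Keel's criterion \cite{Ke} instead, in an induction modelled on the proof by Bhatt and Scholze that the Witt vector affine Grassmannian is projective \cite{BS}.

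The failure of finite generation when there are several primes above $p$ is the easier half of Theorem~\ref{main}. It rests on Lemma~\ref{zero}, a variant of a vanishing result of Deo, Dimitrov and Wiese \cite{DDW}.

\subsection{Relation to characteristic zero}

Over $\mathbb{C}$ the ring of forms of all weights is never finitely generated when $d\geq2$. A non-constant holomorphic form has all its weights positive, and every positive weight has a multiple that carries a non-zero form \cite{Fr}. The cone of weights is therefore not closed. In characteristic $p$ the cone of weights is always closed, so this argument does not apply, and finite generation turns out to depend on the way $p$ splits.

\section{Points of $X$ as chains of lattices}\label{chains}

Let $\cO$ be the ring of integers of $F$. Fix a fractional ideal $\fc$ and an integer $N\geq4$, both prime to $p$. Let $X^{\rm DP}$ be the moduli scheme over $k$ of abelian schemes $A$ of dimension $d$ with an action of $\cO$, a polarization $\lambda\colon A\otimes_\cO\fc\xrightarrow{\sim}A^\vee$ and a $\mu_N$-level structure \cite{DP}.

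Let $\fp\mid p$ have ramification index $e$ and residue degree $f$. Put $n=ef$ and choose a uniformizer $\pi$ of $\cO_\fp$. These symbols depend on $\fp$, and we add a subscript when necessary. Let $\tau_i\colon\cO/\fp\to k$, for $i\in\Z/f\Z$, be the embeddings, numbered so that $\tau_{i+1}=\tau_i^p$. The Hodge bundle $\omega_A$ is a direct sum of bundles $\omega_{A,\fp,i}$ of rank $e$, one for each $\fp$ and $\tau_i$. The variety $X$ classifies points of $X^{\rm DP}$ together with filtrations
\[
0=\mathcal{F}_{\fp,i}^0\subset\mathcal{F}_{\fp,i}^1\subset\dots\subset\mathcal{F}_{\fp,i}^e=\omega_{A,\fp,i}
\]
by $\cO$-stable subbundles whose graded pieces are line bundles killed by $\pi$ \cite{PR,RX}. Write an integer $\theta$ as $ie+j$ with $1\leq j\leq e$, and put $\omega_\theta=\mathcal{F}^j_{\fp,i}/\mathcal{F}^{j-1}_{\fp,i}$. Put $\nu_\theta=p$ if $j=1$ and $\nu_\theta=1$ otherwise. Both depend only on the class of $\theta$ in $\Sigma_\fp:=\Z/n\Z$.

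We use the following known facts.
\begin{itemize}
\item The scheme $X$ is smooth and irreducible of dimension $d$. The map $X\to X^{\rm DP}$ is projective, and it is an isomorphism over the ordinary locus \cite{DP,RX}.
\item Adding finitely many cusps to $X^{\rm DP}$ gives a normal projective variety, on which a power of $\det\omega_A$ extends to an ample line bundle. The non-ordinary locus is closed in this variety \cite{Ch,DP}. Adding the same cusps to $X$ gives a normal proper variety $X^*$.
\item The zero schemes $V_\theta\subset X$ of the partial Hasse invariants $h_\theta$ are smooth divisors that meet transversally \cite{GO,RX}.
\end{itemize}
Since $d\geq2$, every line bundle on $X$ has a finite-dimensional space of sections.

For a $k$-scheme $Z$ we denote by $Z^\pf$ its perfection. If $Z$ is of finite type, then $\Pic(Z^\pf)=\Pic(Z)[1/p]$, and a section of a line bundle on $Z^\pf$ is a $p$-power root of a section on $Z$. We write line bundles additively and identify a weight $\kappa\in\Q^\Sigma$ with the class $\sum\kappa_\theta\omega_\theta$ in $\Pic(X)\otimes\Q$.

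Let $B$ be a perfect $k$-algebra and take a point of $X(B)$. The contravariant Dieudonn\'e module of $A[\fp^\infty]$ decomposes as $M=\bigoplus_{i\in\Z/f\Z}M_i$, and its Frobenius $\Phi$ maps $M_i$ to $M_{i+1}$. Let $M_i^j\subset M_i$ be the preimage of $\mathcal{F}^j_{\fp,i}\subset M_i/pM_i$. Then $M_i^0=pM_i$ and $M_i^e=\Phi^{-1}(pM_{i+1})$. We may therefore define
\[
\La_{ie+j}:=\Phi^{-i}(M_i^j)\subset M_0[1/p]\qquad(i\in\Z,\ 0\leq j\leq e).
\]
These modules have the following properties.
\begin{enumerate}
\item[(C1)] Each $\La_\theta$ is a projective lattice of rank two over $\cO_\fp\otimes_{W(\cO/\fp),\tau_0}W(B)$.
\item[(C2)] We have $\pi\La_\theta\subset\La_{\theta-1}\subset\La_\theta$, and $\La_\theta/\La_{\theta-1}$ is an invertible $B$-module.
\item[(C3)] We have $\La_{\theta+n}=\Phi^{-f}(\La_\theta)$.
\end{enumerate}
A \defi{chain} is any sequence of submodules of $M_0[1/p]$ satisfying (C1)--(C3). Condition (C2) implies that $\wedge^2\La_{\theta-1}=\pi\wedge^2\La_\theta$.

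\begin{lemma}\label{modify}
Take a point of $X(B)$ and, for each $\fp\mid p$, a chain $\La'_\bullet$ such that $\wedge^2\La'_\theta=\wedge^2\La_\theta$ for one, and hence every, $\theta$. These data determine, functorially in $B$, a point of $X(B)$ whose chains are the $\La'_\bullet$.
\end{lemma}

\begin{proof}
Put $M'_i=p^{-1}\Phi^i(\La'_{ie})$, which depends only on $i$ modulo $f$ by (C3). By (C2) we have $pM'_i\subset p\Phi^{-1}(M'_{i+1})\subset M'_i$, with locally free quotients. Thus $M'=\bigoplus M'_i$ is a Dieudonn\'e module. Over a perfect ring, $p$-divisible groups are equivalent to Dieudonn\'e modules \cite[Theorem~D]{La}. Hence the modules $M'$ determine an abelian scheme $A'$ with an action of $\cO$ and a $p$-power quasi-isogeny from $A$. We transport the level structure and the polarization along this quasi-isogeny. Whether a lattice of rank two is self-dual for an alternating form depends only on its second exterior power, so the transported map $A'\otimes_\cO\fc\to A'^\vee$ is an isomorphism. The lattices $\Phi^i(\La'_{ie+j})$ give the filtrations.
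\end{proof}

The quotients $\ell_\theta:=\La_\theta/\La_{\theta-1}$ are line bundles on $X^\pf$. For $\theta=ie+j$ with $1\leq j\leq e$, the semilinear map $\Phi^i$ gives $\omega_\theta=p^i\ell_\theta$. In particular $\ell_{\theta-n}=p^f\ell_\theta$. We attach to a weight $\kappa$ and a prime $\fp$ the \defi{coefficients} $c_\theta:=p^i\kappa_\theta$, for $\theta\in\Z$. They satisfy $c_{\theta+n}=p^fc_\theta$, and for every integer $a$ we have
\begin{equation}\label{window}
\kappa_\fp=\sum_{\theta=a+1}^{a+n}c_\theta\ell_\theta.
\end{equation}
The weight $\kappa$ is minimal exactly when the sequence $(c_\theta)$ is non-decreasing for each $\fp$. This sequence is determined by its jumps $c_\theta-c_{\theta-1}$, because a constant sequence with $c_{\theta+n}=p^fc_\theta$ is zero. The weight
\[
D_{\fp,a}:=\ell_{a+1}+\dots+\ell_{a+n}
\]
has positive jumps at $\theta\equiv a+1\pmod n$ and no others. Hence the cone of minimal weights is spanned by the $d$ weights $D_{\fp,a}$ with $0\leq a<n_\fp$.

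\begin{lemma}\label{hasse}
Let $\theta\in\Sigma_\fp$.
\begin{enumerate}
\item\label{back} A point of $X$ lies on $V_\theta$ if and only if $\pi\La_\theta=\La_{\theta-2}$. The scheme $V_\theta$ is projective, and $\ell_{\theta-1}+\ell_\theta=0$ on $V_\theta^\pf$.
\item\label{span} The class of $V_\theta$ is a positive multiple of $\ell_{\theta-1}-\ell_\theta$. The class $\omega_\theta$ is a positive rational combination of the $V_{\theta'}$ with $\theta'\in\Sigma_\fp$. In particular every weight is $\Q$-Cartier on $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{back}) For $j>1$ the section $h_\theta$ is induced by multiplication by $\pi$. For $j=1$ it is induced by division by $\pi^{e-1}$ followed by the Verschiebung $p\Phi^{-1}$ \cite[\S3]{RX}. In both cases it is, up to a unit and a Frobenius twist, the map $\pi\colon\La_\theta/\La_{\theta-1}\to\La_{\theta-1}/\La_{\theta-2}$. This map vanishes exactly when $\pi\La_\theta\subset\La_{\theta-2}$, and the inclusion is then an equality by (C2). At such a point $\Phi^{2f}(\La_\theta)\subset\pi\La_\theta$, so the point is not ordinary. Hence $V_\theta$ is projective. On $V_\theta^\pf$ we have $\ell_{\theta-1}+\ell_\theta=\det(\La_\theta/\pi\La_\theta)$, which the polarization trivializes.

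(\ref{span}) The weight of $h_\theta$ is $p^i(\ell_{\theta-1}-\ell_\theta)$. The class $(p^f-1)\ell_\theta=\ell_{\theta-n}-\ell_\theta$ is the sum of $n$ consecutive such differences. The $V_\theta$ are Cartier divisors on $X^*$ by (\ref{back}).
\end{proof}

The curves in the next lemma are the rulings of the Goren--Oort divisors, as in \cite{TX,DK1,DK2}.

\begin{lemma}\label{lines}
Suppose that $n_\fp\geq2$, and let $x\in V_\theta(k)$ with $\theta\in\Sigma_\fp$. There is a morphism $(\PP^1)^\pf\to X$ through $x$ on which every weight has degree $c_\theta-c_{\theta-1}$.
\end{lemma}

\begin{proof}
Let $\La'_{\theta-1}$ run over the lattices strictly between $\La_{\theta-2}=\pi\La_\theta$ and $\La_\theta$. Move its translates according to (C3), keep all other lattices fixed, and apply Lemma~\ref{modify}. On the resulting curve $\ell_{\theta-1}$ has degree $-1$ and $\ell_\theta$ has degree $1$, while $\ell_{\theta+1},\dots,\ell_{\theta+n-2}$ and the line bundles at the other primes are trivial. Now use~\eqref{window}.
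\end{proof}

\begin{lemma}\label{ample}
There is a minimal weight $\eta$ with positive coefficients such that $\sum_\fp\alpha_\fp\eta_\fp$ is ample on $X^*$ for all positive rational numbers $\alpha_\fp$.
\end{lemma}

\begin{proof}
The variety $X$ is closed in a product of flag bundles over $X^{\rm DP}$. The weight whose entry at $ie+j$ is $j$ is therefore relatively ample over the compactification of $X^{\rm DP}$. For small rational $\varepsilon>0$, the weight $\eta$ with entries $1+\varepsilon j$ is then ample on $X^*$, and its coefficients $p^i(1+\varepsilon j)$ increase. It remains to show that each $\eta_\fp$ is nef.

By Lemma~\ref{hasse}~(\ref{span}), a curve on which $\eta_\fp$ is negative lies in some $V_\theta$, so it is a complete curve $C\subset X$. Apply Lemma~\ref{modify} with $\La'_\theta=\pi^{-n}\La_{\theta-2n}$ at $\fp$ and with no change at the other primes. This gives an endomorphism of $X^\pf$ whose pull-back multiplies $\eta_\fp$ by $p^{2f}$ and fixes $\eta-\eta_\fp$. Iterating it, we find that $\big(p^{2ft}\eta_\fp+(\eta-\eta_\fp)\big)\cdot C\geq0$ for all $t\geq0$. Hence $\eta_\fp\cdot C\geq0$.
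\end{proof}

\section{Minimal weights of full support are semiample}\label{positive}

Throughout this section we fix an integer $a_\fp$ and a positive rational number $t_\fp$ for each $\fp\mid p$, and we put
\[
D=\sum_{\fp\mid p}t_\fp D_{\fp,a_\fp}.
\]
After scaling, the $t_\fp$ are integers and $D$ is a line bundle on $X^*$. We shift the numbering of each chain so that $a_\fp=0$. This does not affect (C1)--(C3), formula~\eqref{window} or the lemmas above. We will prove that $D$ is semiample, using the following two results.

\begin{theorem}[{\cite[Theorem~0.2]{Ke}}]\label{keel}
Let $L$ be a nef line bundle on a projective scheme over a field of positive characteristic. Let $\mathbb{E}(L)$ be the closure, with its reduced structure, of the union of the positive-dimensional subvarieties on which $L$ is not big. Then $L$ is semiample if and only if its restriction to $\mathbb{E}(L)$ is semiample.\qed
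\end{theorem}

\begin{theorem}[{\cite[Theorem~5.7]{BS}}]\label{det}
Let $B$ be a perfect ring. Let $Q$ be a $W(B)$-module with a finite filtration whose graded pieces $Q_i$ are finite projective $B$-modules. Then $\bigotimes_i\det Q_i$ is independent of the filtration, up to a canonical isomorphism compatible with base change.\qed
\end{theorem}

Semiampleness can be tested on perfections, where two further facts are available. First, sections on two closed subsets that agree on the intersection glue to a section on the union. Second, if $Z'\to Z$ is a proper surjection of $k$-schemes of finite type with connected fibres, then every section of a pulled-back line bundle on $Z'^\pf$ descends to $Z^\pf$. Indeed, the finite part of the Stein factorization is a universal homeomorphism, and so it becomes an isomorphism after perfection. For the rest of this section we replace all schemes by their perfections, without changing the notation.

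An \defi{index} is a tuple $r=(r_\fp)$ of integers with $0\leq 2r_\fp\leq n_\fp$. We order indices componentwise and put $m_\fp=n_\fp-2r_\fp$. Set $T_0=S_0=X^*$, and for $r\neq0$ define closed subsets of $X$ by
\begin{align*}
T_r&:=\{\La_0\subset\pi^{r_\fp}\La_{n_\fp}\text{ for all }\fp\},\\
S_r&:=\{\pi\La_\theta=\La_{\theta-2}\text{ for all }\fp\text{ and all }m_\fp<\theta\leq n_\fp\}.
\end{align*}
For $r\neq0$ the set $T_r$ contains no ordinary point, by (C3), so it is projective. On $S_r$ we have $\pi^{r_\fp}\La_{n_\fp}=\La_{m_\fp}$, so $S_r\subset T_r$. We put $T_r^+=\bigcup_{r'>r}T_{r'}$. The next two lemmas show that $D$ is positive on $S_r$ away from $T_r^+$, and that sections can be carried from $S_r$ to $T_r$.

\begin{lemma}\label{big}
If $Z\subset S_r$ is an irreducible closed subset not contained in $T_r^+$, then $D|_Z$ is big.
\end{lemma}

\begin{proof}
Fix $\fp$ and omit it from $m$ and $n$. Let $c_\theta$ be the coefficients of the weight $\eta$ of Lemma~\ref{ample}. By Lemma~\ref{hasse}~(\ref{back}), we have $\ell_\theta=-\ell_{\theta-1}$ on $S_r$ for $m<\theta\leq n$.

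If $m=0$, then $n$ is even and $\ell_n=\ell_0=p^f\ell_n$ on $S_r$. All the $\ell_\theta$ are then torsion, and so $D_{\fp,0}=\eta_\fp=0$ in $\Pic(S_r)\otimes\Q$.

Suppose that $m\geq1$. On $S_r$ we have
\[
D_{\fp,0}=\sum_{\theta=1}^m\ell_\theta\qquad\text{and}\qquad\eta_\fp=\sum_{\theta=1}^mc'_\theta\ell_\theta,
\]
where $c'_\theta=c_\theta$ for $\theta<m$ and
\[
c'_m=c_m+(c_{m+2}-c_{m+1})+(c_{m+4}-c_{m+3})+\dots+(c_n-c_{n-1})\geq c_m .
\]
The sequence $c'_1,\dots,c'_m$ is positive and non-decreasing. If $\bar c$ is its mean, then
\[
D_{\fp,0}=\frac{1}{\bar c}\,\eta_\fp+\sum_{\theta=2}^m\beta_\theta(\ell_{\theta-1}-\ell_\theta),\qquad\text{where }\ \beta_\theta=\sum_{u=1}^{\theta-1}\Big(1-\frac{c'_u}{\bar c}\Big)\geq0.
\]
Let $x$ be a point of $S_r\cap V_\theta$ with $2\leq\theta\leq m$. At $x$ the module $\La_m/\La_0$ has the subquotient $\La_\theta/\pi\La_\theta$, so it is not cyclic. Hence $\La_0\subset\pi\La_m=\pi^{r_\fp+1}\La_n$, and $x\in T_r^+$. It follows that $Z$ is not contained in $V_\theta$, so $\ell_{\theta-1}-\ell_\theta$ has an effective multiple on $Z$.

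Summing over $\fp$ and using Lemma~\ref{ample}, we see that $D|_Z$ is the sum of an ample class and an effective one.
\end{proof}

Let $\mathcal{G}$ classify points of $X$ together with chains $\La'_\bullet$ such that $\La'_0=\La_0$, and hence $\La'_n=\La_n$, for every $\fp$. Choosing $\La'_1,\dots,\La'_{n-1}$ in turn exhibits $\mathcal{G}$ as a closed subscheme of a tower of $\PP^1$-bundles over $X$. Let $u\colon\mathcal{G}\to X$ be the projection. It is proper, and it has the section $\La'_\bullet=\La_\bullet$. Let $v\colon\mathcal{G}\to X$ be the morphism given by Lemma~\ref{modify}. The definition of $T_r$ involves only $\La_0$ and $\La_n$, so $u^{-1}(T_r)=v^{-1}(T_r)$. Applying Theorem~\ref{det} to the two filtrations of each $\La_n/\La_0$, we get an isomorphism
\[
\psi\colon v^*D\xrightarrow{\ \sim\ }u^*D
\]
that restricts to the identity on the section.

\begin{lemma}\label{fibres}
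The fibres of $u$ are connected. For $r\neq0$, the map $u\colon v^{-1}(S_r)\to T_r$ is the composite of a proper surjection $v^{-1}(S_r)\to T'_r$ with connected fibres and a finite \'etale cover $T'_r\to T_r$ of constant positive degree.
\end{lemma}

\begin{proof}
The space of composition series of a module of finite length over $\cO_\fp\otimes_{W(\cO/\fp)}W(k)$ is non-empty and connected. This follows by induction on the length, since taking the first step is a proper surjection onto the projective space of lines in the socle, and its fibres are spaces of the same kind. A fibre of $u$ is a product of such spaces, which proves the first claim.

Over $T_r$, the scheme $v^{-1}(S_r)$ is a fibre product with one factor for each $\fp$. If $m\geq1$, a point of this factor is a composition series $\La_0\subset\La'_1\subset\dots\subset\La'_m=\pi^{r_\fp}\La_n$; the remaining lattices are determined by $\pi\La'_\theta=\La'_{\theta-2}$. This factor is therefore proper and surjective with connected fibres.

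If $m=0$, then $\La_0=\pi^{r_\fp}\La_n$ on $T_r$, so $\Psi=\pi^{-r_\fp}\Phi^f$ is a semilinear automorphism of $\La_0$. The conditions at $\theta=2,\dots,n$ determine the chain from $\La'_1$. By (C3), the condition at $\theta=1$ says that $\Psi(\La'_1)=\La'_1$. This factor is thus the scheme of $\Psi$-stable lines in $\pi^{-1}\La_0/\La_0$, which is finite \'etale of degree $p^f+1$ by Lang's theorem. We take for $T'_r$ the fibre product of the factors with $m=0$.
\end{proof}

\begin{theorem}\label{semiample}
Every minimal weight $\kappa$ with $\kappa_\fp\neq0$ for all $\fp\mid p$ is semiample on $X^*$.
\end{theorem}

\begin{proof}
Such a weight is a positive rational combination of weights of the form $D$, so it is enough to treat $D$. Let $I$ be a set of indices that is closed under passing to larger indices, and put $U_I=\bigcup_{r\in I}T_r$. We prove by induction on the size of $I$ that $D$ is semiample on $U_I$. The empty set is a trivial case, and the set of all indices gives the theorem.

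Let $r$ be a minimal element of $I$ and put $U'=U_{I\setminus\{r\}}$. Then $U_I=T_r\cup U'$ and $T_r\cap U'=T_r^+$, and $D$ is semiample on $U'$ by induction. Lemma~\ref{big} shows that $D$ is big on every subvariety of $S_r\cup U'$ not contained in $U'$. Hence $D$ is nef on $S_r\cup U'$, and it is semiample there by Theorem~\ref{keel}. If $r=0$, then $S_r=T_r$ and we are done.

Suppose that $r\neq0$. Let $s$ be a section of $bD$ on $S_r\cup U'$, for some $b>0$. By Lemma~\ref{fibres}, the section $\psi(v^*s)$ on $v^{-1}(S_r)$ descends to $T'_r$. Its norm is a section $s'$ of $b\delta D$ on $T_r$, where $\delta$ is the degree of $T'_r\to T_r$.

We claim that $s'=s^\delta$ on $T_r^+$. Both $u$ and $v$ map $u^{-1}(T_r^+)$ into $T_r^+\subset U'$, so $\psi(v^*s)$ and $u^*s$ are defined on all of $u^{-1}(T_r^+)$. Their difference descends to $T_r^+$, because the fibres of $u$ are connected. It vanishes along the section of $u$, and so it is zero. This proves the claim. Thus $s'$ and $s^\delta|_{U'}$ glue to a section of $b\delta D$ on $U_I$.

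It remains to see that these sections have no common zero. For $x\in U'$, choose $s$ with $s(x)\neq0$. For $x\in T_r$, pick a point of $v^{-1}(S_r)$ above each of the $\delta$ points of $T'_r$ over $x$. Choose $s$ to be non-zero at the images of these points under $v$. Then $s'(x)\neq0$.
\end{proof}

\section{Finite generation and the splitting of $p$}\label{final}

We first consider weights that vanish at one of the primes above $p$. The proof of the next lemma uses a partial Frobenius operator; compare \cite{DDW,Di}.

\begin{lemma}\label{zero}
Let $\fq\mid p$, and let $H$ be a Laurent monomial in the $h_\theta$ with $\theta\notin\Sigma_\fq$. Every modular form with the same weight as $H$ is a constant multiple of $H$.
\end{lemma}

\begin{proof}
Choose a positive multiple $t$ of $f_\fq$ such that $\fq^{te_\fq}$ has a totally positive generator $\varpi\equiv1\pmod N$. Given a point of $X$, let $K\subset A$ be the $\fq$-primary part of the kernel of the Frobenius $A\to A^{(p^t)}$, and put $A'=A/K$. Then $A'[\fq^\infty]=A[\fq^\infty]^{(p^t)}$, and $A\to A'$ is an isomorphism on the divisible groups at all other primes of $F$. Since $\varpi/p^t$ is a unit at $\fq$, the map $\varpi\lambda$ descends to a polarization $A'\otimes_\cO\fc\xrightarrow{\sim}A'^\vee$. We give $A'$ the image of the level structure, the twisted filtrations at $\fq$ and the old filtrations elsewhere. This defines a morphism $\varphi\colon X\to X$ with $\varphi^*\omega_\theta=\omega_\theta$ and $\varphi^*h_\theta=h_\theta$ for $\theta\notin\Sigma_\fq$.

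Let $\mathcal{V}$ be the space of rational functions spanned by $1$ and the quotients $s/H$, where $s$ is a form with the weight of $H$. It is finite-dimensional and stable under $\varphi^*$. An element $g\in\mathcal{V}$ is regular on the ordinary locus, so it can be evaluated on the Tate abelian scheme at a cusp \cite[\S\S1.1--1.2]{Ka}. This gives an expansion $\sum a_\xi q^\xi$ that determines $g$, in which $\xi$ runs over $0$ and the totally positive elements of a fractional ideal. On the Tate abelian scheme, $K$ is the kernel of multiplication by $\varpi$ on the uniformizing torus. Hence $\varphi^*g$ has expansion $\sum a_\xi q^{\varpi\xi}$.

Suppose that $g$ is not constant. Subtracting a constant, we may assume that $a_0=0$. Applying $\varphi^*$ multiplies the least norm of an exponent that occurs by ${\rm N}_{F/\Q}(\varpi)>1$. The functions $(\varphi^*)^ig$ are therefore linearly independent, which is impossible.
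\end{proof}

By Lemma~\ref{hasse}~(\ref{span}), Lemma~\ref{zero} applies to all sufficiently divisible multiples of any weight $\kappa$ with $\kappa_\fq=0$.

\begin{lemma}\label{nonempty}
Every divisor $V_\theta$ is non-empty.
\end{lemma}

\begin{proof}
If $V_\theta$ were empty for all $\theta\in\Sigma_\fq$, then $\eta_\fq$ would be torsion. The weight $\eta-\eta_\fq$ would then be ample, contrary to Lemma~\ref{zero}. If $n_\fq\geq2$ and $V_\theta$ is non-empty, then the weight of $h_{\theta+1}$ has positive degree on the curves of Lemma~\ref{lines}, so $V_{\theta+1}$ is non-empty as well.
\end{proof}

\begin{theorem}\label{cone}
A non-zero weight $\kappa$ is semiample on $X^*$ if and only if it is minimal and $\kappa_\fp\neq0$ for every $\fp\mid p$.
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{semiample}. Conversely, let $\kappa$ be semiample. At a prime with $n_\fp\geq2$, Lemmas~\ref{lines} and~\ref{nonempty} show that the coefficients of $\kappa$ are non-decreasing. At a prime with $\Sigma_\fp=\{\theta\}$ we must show that $\kappa_\theta\geq0$. Otherwise, multiplying a non-zero form of weight a multiple of $\kappa$ by a positive power of $h_\theta$, we obtain a non-zero form to which Lemma~\ref{zero} applies with $\fq=\fp$. This form vanishes on $V_\theta$, whereas a Laurent monomial in the other partial Hasse invariants does not. Hence $\kappa$ is minimal.

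If $\kappa_\fq=0$ for some $\fq$, then Lemma~\ref{zero} shows that a multiple of $\kappa$ is generated by a single section, and so is trivial. Then $-\kappa$ is also semiample, and therefore minimal. This forces $\kappa=0$.
\end{proof}

To pass from semiampleness to finite generation we remove fixed divisors until the weight becomes nef, as is done for surfaces in \cite[\S2]{TVV}. In our setting this division step is the theorem of Diamond and Kassaei \cite{DK1,DK2}, and we include the short argument.

\begin{theorem}\label{main}
The ring $R(X)$ is finitely generated if and only if there is exactly one prime of $F$ above $p$.
\end{theorem}

\begin{proof}
Suppose that $\fp$ is the only prime above $p$, so that $n_\fp=d\geq2$. Let $R_{\min}\subset R(X)$ be the subring spanned by the forms of minimal weight. Let $s$ be a non-zero form whose weight is not minimal, so that $c_\theta<c_{\theta-1}$ for some $\theta$. By Lemma~\ref{lines} the form $s$ vanishes on the reduced divisor $V_\theta$, and so $h_\theta$ divides it. The divisor of $s$ has finitely many components, so this division can be repeated only finitely often. Thus $R(X)$ is generated by $R_{\min}$ and the $h_\theta$.

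By Theorem~\ref{semiample}, suitable multiples $L_0,\dots,L_{d-1}$ of $D_{\fp,0},\dots,D_{\fp,d-1}$ are globally generated line bundles on $X^*$. By Zariski's theorem \cite[Lemma~2.8]{HK}, the ring
\[
R'=\bigoplus_{b_0,\dots,b_{d-1}\geq0}\HH^0\big(X^*,\,b_0L_0+\dots+b_{d-1}L_{d-1}\big)
\]
is finitely generated. Sections on $X$ extend over the cusps, since $X^*$ is normal. Every homogeneous element of $R_{\min}$ therefore has a power in $R'$. The ring $R_{\min}$ is a domain whose fraction field is finitely generated over $k$, so it lies in the integral closure of $R'$ in a finite field extension. Hence it is a finite $R'$-module, and $R(X)$ is finitely generated.

Suppose now that there are at least two primes above $p$. Choose one of them, $\fp$, and use Lemma~\ref{nonempty} to pick a point $x\in V_\theta(k)$ with $\theta\in\Sigma_\fp$. Let $\mathcal{C}\subset\Q^\Sigma$ be the cone spanned by the weights of the forms that do not vanish at $x$. If $R(X)$ had finitely many homogeneous generators, then $\mathcal{C}$ would be spanned by the weights of those that do not vanish at $x$, and so it would be closed. By Lemma~\ref{ample} it contains $\eta_\fp+\varepsilon\eta$ for all rational $\varepsilon>0$. It does not contain $\eta_\fp$: by Lemmas~\ref{hasse}~(\ref{span}) and~\ref{zero}, every form whose weight is a sufficiently divisible positive multiple of $\eta_\fp$ is divisible by $h_\theta$. Hence $R(X)$ is not finitely generated.
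\end{proof}

Recall that a normal projective variety is a \defi{Mori dream space} if it is $\Q$-factorial, its rational Picard and N\'eron--Severi groups agree, and its Cox ring is finitely generated \cite{HK}.

\begin{corollary}\label{mds}
Suppose that $d\geq3$. Then $X^*$ is a Mori dream space if and only if there is exactly one prime of $F$ above $p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it is enough to show that the $\omega_\theta$ form a basis of ${\rm Cl}(X^*)\otimes\Q=\Pic(X)\otimes\Q$. They are independent by Theorem~\ref{cone}, since a trivial weight and its negative are both semiample.

The variety $X$ lifts to characteristic zero together with a smooth toroidal compactification $\overline X$ whose boundary has relative normal crossings \cite[\S2]{RX}. Its $l$-adic Betti numbers are therefore those of the complex Hilbert modular variety, and $b_2=d$ when $d\geq3$ \cite[Chapter~III]{Fr}. Numerically trivial line bundles over $k$ are torsion, and the kernel of $\HH^2(\overline X,\Q_l)\to\HH^2(X,\Q_l)$ is spanned by boundary classes. Hence $\Pic(X)\otimes\Q_l$ embeds in $\HH^2(X,\Q_l)$, and $\Pic(X)$ has rank at most $d$.
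\end{proof}

\begin{remark}\label{explained}
The fields in Example~\ref{examples} are Galois, so there is a single prime above $p$ exactly when the decomposition group is the whole Galois group. In (\ref{ex5}) and (\ref{ex7}) the degree is prime, and the excluded primes are those that split completely. In (\ref{ex23}) and (\ref{ex1317}) the Galois group is not cyclic, so only ramified primes can qualify. In $\Q(\sqrt2,\sqrt3)$ the prime $2$ is totally ramified, and the prime $3$ has $e=f=2$. In $\Q(\sqrt{13},\sqrt{17})$ each of the two ramified primes splits in a quadratic subfield.
\end{remark}

\end{document}
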